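\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
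\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{Lie Algebroids for Singular Foliations on Surfaces\\ and at Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Androulidakis and Zambon asked whether a singular foliation is locally the image of the anchor of a Lie algebroid of finite rank. We prove this for all real analytic and holomorphic singular foliations on surfaces, and more generally along leaves of codimension at most two. Polynomial foliations of the plane are realized globally. In arbitrary dimension we construct Lie algebroids for the vector fields with coefficients in any polynomial ideal, for every finite jet of a singular foliation at a zero, for the vector fields tangent to an isolated complete intersection singularity, and for every holomorphic foliation of codimension at most one with an isolated singular point. The last class contains the cubic example of Laurent-Gengoux, Lavau and Strobl. The construction loosely resembles Fedosov's. We adjoin fibre variables so that the lifted vector fields have only vertical curvature, and a bound on degrees shows that they generate a finite-dimensional Lie algebra. The Lie algebroid is a slice of its action.

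\medskip\noindent
\emph{Key words:} singular foliation; Lie algebroid; Fedosov construction; isolated singularity

\noindent
\emph{Mathematics Subject Classification:} 53C12; 53D17; 32S65
\end{abstract}

\section{Introduction}

A singular foliation is a locally finitely generated module of vector fields which is closed under the Lie bracket \cite{AS}. Lie algebra actions and Poisson structures provide examples, and both are covered by the following notion.

\begin{Definition}[Induced foliation]
A singular foliation $\cF$ is \emph{induced} by a Lie algebroid $E$ of finite rank with anchor $\varrho$ if $\varrho(\Gamma(E))=\cF$.
\end{Definition}

Androulidakis and Zambon observed that such an $E$ need not exist on a non-compact manifold, because the number of local generators of $\cF$ may be unbounded. They asked what happens locally \cite[Lemma~1.3 and the sentence after it]{AZ}, see also \cite[Questions~3.1.3 and~3.1.4]{LLR}. There is no difficulty if $\cF$ is projective. Otherwise one can still lift the bracket to a free module mapping onto $\cF$, but the Jacobi identity then holds only modulo the relations among the generators.

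Laurent-Gengoux, Lavau and Strobl showed that in the analytic case this defect can always be organized into a Lie $\infty$-algebroid \cite{LLS}, see also \cite{LL}. They also proved that the vector fields on $\mathbb{C}^4$ annihilating $x_1^3+x_2^3+x_3^3+x_4^3$, which form a foliation with six generators, are not induced by a Lie algebroid of rank six. Their argument says nothing about larger rank. Even for the vector fields vanishing to a prescribed order at a point, a Lie algebroid was found only recently, by Davis, Hung, Ko and Qi \cite{DHKQ}.

Here we answer the question for analytic foliations on surfaces and for several classes in arbitrary dimension. Throughout, $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and analytic means real analytic or holomorphic accordingly.

\begin{Theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item An analytic singular foliation is induced by a Lie algebroid near every point whose leaf has codimension at most two. In particular, this holds at every point of a surface. A polynomial singular foliation of $\K^2$ is induced by a polynomial Lie algebroid on all of $\K^2$.
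\item For every ideal $I\subseteq\K[x_1,\dots,x_n]$, the vector fields with coefficients in $I$ are induced by a polynomial Lie algebroid on $\K^n$.
\item Let $\cF$ be a smooth or analytic singular foliation vanishing at $p$, let $I_p$ be the ideal of $p$, and let $N\ge1$. Then the foliation generated by $\cF$ and the vector fields with coefficients in $I_p^N$ is induced by a Lie algebroid near $p$.
\item The vector fields annihilating a holomorphic function with an isolated critical point are induced by a Lie algebroid near that point. So are the vector fields tangent to an isolated complete intersection singularity.
\item A holomorphic singular foliation which is regular of codimension zero or one on a punctured neighbourhood of $p$ is induced by a Lie algebroid near $p$.
\end{enumerate}
\end{Theorem}

The foliations of \cite{DHKQ} are the case of ii) where $I$ is a power of a maximal ideal, and they are also the case $\cF=0$ of iii). Part iii) shows that no obstruction can be read off from a finite jet of the foliation at a zero. Part iv) provides a Lie algebroid for the cubic of \cite{LLS}. We do not settle the question in general. In particular, nothing is claimed for arbitrary analytic foliations in dimension three or more, nor, apart from iii), for smooth foliations without analytic generators.

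Our method loosely resembles the version of Fedosov's construction \cite{Fe} which Neumaier and Waldmann developed for the dual of a Lie algebroid \cite{NW}. Three of its features have analogues here. First, one adjoins fibre variables on which the given operators act through natural pairings, so that they lift without any compatibility condition. Second, the curvature of the lifts is allowed to be non-zero as long as it lives in the fibres. Third, homogeneity makes the resulting series terminate on polynomials. In our situation the generators of an ideal are replaced by linear variables, which take the role of the deformation parameter. The outcome is a finite-dimensional Lie algebra instead of a star product. The proofs do not depend on the theorems of \cite{NW}.

Two ideas come from earlier work. The equation \eqref{eq:mu} below is a variant of the dilatations used in N\'eron smoothening \cite[Chapter~3]{BLR}. Absorbing an error term into the coefficients of the generators of an ideal, as we do in Section~\ref{sec:integrals}, goes back to Tougeron's implicit function theorem \cite{To}.

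Section~\ref{sec:prelim} fixes the conventions and recalls how slices of actions give Lie algebroids. Section~\ref{sec:construction} contains the basic construction and proves ii) and iii). Part i) is deduced in Section~\ref{sec:surfaces}. In Section~\ref{sec:integrals} we show how to impose a first integral or an invariant subvariety, and in Section~\ref{sec:isolated} this is applied to prove iv) and v).

\section{Preliminaries on singular foliations and slices}
\label{sec:prelim}

Let $\cO$ be either the polynomial ring $\K[x]$ or the ring $\K\{x\}$ of convergent power series in $x=(x_1,\dots,x_n)$. We write $\fm=(x_1,\dots,x_n)$ and $\X=\bigoplus_i\cO\,\partial_i$. A \emph{singular foliation} over $\cO$ is a submodule $\cF\subseteq\X$ with $[\cF,\cF]\subseteq\cF$. It is finitely generated because $\cO$ is Noetherian. A \emph{Lie algebroid} over $\cO$ is a finitely generated projective module $E$ with a $\K$-linear Lie bracket and an $\cO$-linear map $\varrho\colon E\to\X$ such that
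\[
[a,fb]=f[a,b]+(\varrho(a)f)\,b .
\]
We say that a submodule has \emph{finite colength} if the quotient is finite-dimensional over $\K$. For the Artin--Rees lemma, the Auslander--Buchsbaum formula and flatness we refer to \cite{Mat}.

By extension of scalars, a polynomial Lie algebroid gives an analytic one, and a real analytic one gives a smooth one. In each case the image of the anchor is generated by the same vector fields. Conversely, suppose that a smooth singular foliation is generated near $0$ by real analytic vector fields. Then the $\mathbb{R}\{x\}$-module they generate is closed under the bracket, since $\mathbb{R}\{x\}\to\mathbb{R}[[x]]$ is faithfully flat. Our analytic results therefore apply to such smooth foliations as well.

We shall use the \emph{splitting theorem}, see \cite[Proposition~1.12]{AS}, \cite[Proposition~1.4]{AZ}, and \cite{LLR} for the analytic case. Near a point whose leaf has dimension $e$, there are coordinates in which $\cF$ is generated by $\partial_1,\dots,\partial_e$ and a singular foliation $\cF_S$ in the remaining variables which vanishes at the origin. If $E_S$ induces $\cF_S$, then $T\K^e\times E_S$ induces $\cF$.

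All our Lie algebroids come from the following standard restriction procedure, cf.\ \cite{HM}. Let a finite-dimensional Lie algebra $\fg$ act by derivations on a ring $P$ of polynomial functions or analytic germs, and let $j^*\colon P\to\cO$ be the surjective pull-back by an embedding $j$. For $a=\sum_ih_i\otimes D_i\in\cO\otimes\fg$ and $f\in P$ we put $a(f)=\sum_ih_i\,j^*(D_if)$, and we set
\[
E(j)=\{a\in\cO\otimes\fg \mid a(f)=0\text{ for all } f\in\ker j^*\}.
\]
Each $a\in E(j)$ determines a vector field $\varrho(a)\in\X$ by $\varrho(a)(j^*f)=a(f)$.

\begin{Lemma}\label{lem:slice}
If the module $E(j)$ is projective, then it is a Lie algebroid with anchor $\varrho$.
\end{Lemma}

\begin{proof}
Consider the action Lie algebroid $P\otimes\fg$. The sections whose anchor preserves $\ker j^*$ form a Lie subalgebra, which contains $(\ker j^*)\otimes\fg$ as a Lie ideal. The quotient is $E(j)$, and it inherits the Jacobi identity and the Leibniz rule.
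\end{proof}

An action of $\fg$ on an algebra is \emph{locally finite} if every element lies in a finite-dimensional $\fg$-stable subspace.

\begin{Definition}[Model]\label{def:model}
A \emph{model} $(R,\fg,j)$ consists of a finitely generated $\K$-algebra $R$, a locally finite action of a finite-dimensional Lie algebra $\fg$ on $R$, and a germ of an analytic embedding $j\colon(\K^n,0)\to W=\operatorname{Spec}R$. We require that $W$ be smooth at $j(0)$ and that $T_{j(0)}W$ be spanned by the image of $\mathrm{d}j$ and the values of $\fg$.
\end{Definition}

For a model, $E(j)$ is the kernel of the surjection from $\K\{x\}\otimes\fg$ to the sections of the normal bundle of $j$. Hence it is a Lie algebroid. We call $\varrho(E(j))$ the foliation of the model.

\section{The basic construction}
\label{sec:construction}

In this section $\cO=\K[x]$. We fix an ideal $I\subseteq\K[x]$ and a finite-dimensional Lie subalgebra $\fl\subseteq\Der(\K[x]/I)$ which acts locally finitely on $\K[x]/I$. Every $\xi\in\fl$ is represented by a vector field $\hat\xi\in\X$ preserving $I$, which is unique modulo $I\X$. Our aim is to induce the module
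\[
\cF(I,\fl)=I\X+\sum_{\xi\in\fl}\K[x]\,\hat\xi .
\]

We begin by making the action of $\fl$ linear. Choose a finite-dimensional $\fl$-stable subspace $S\subseteq\K[x]/I$ containing the classes of the $x_i$. Let $p_1,\dots,p_c\in\K[x]$ represent a basis of $S$, and write $x_i\equiv\sum_k\ell_{ik}p_k$ modulo $I$ with $\ell_{ik}\in\K$. In new variables $u=(u_1,\dots,u_{c+n})$ we define $\nu^*\colon\K[u]\to\K[x]$ by
\[
\nu^*u_k=p_k\quad(1\le k\le c),\qquad
\nu^*u_{c+i}=x_i-\sum_k\ell_{ik}p_k\quad(1\le i\le n).
\]
The linear forms $y_i=u_{c+i}+\sum_k\ell_{ik}u_k$ satisfy $\nu^*y_i=x_i$, and $(u_1,\dots,u_c,y_1,\dots,y_n)$ is a linear coordinate system. Thus $\nu^*$ is surjective, and its kernel is generated by
\[
\tau_k=u_k-p_k(y),\qquad 1\le k\le c .
\]
Let $\fl$ act on the span of $u_1,\dots,u_c$ as it does on $S$, and by zero on the $u_{c+i}$. This is an action on $\K[u]$ by linear vector fields, and
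\begin{equation}\label{eq:equivariant}
\nu^*(\xi f)\equiv\hat\xi(\nu^*f)\pmod I\qquad\text{for all } f\in\K[u].
\end{equation}
Indeed, it suffices to check this on the generators. For $u_k$ with $k\le c$ it holds by definition, and for $u_{c+i}$ both sides lie in $I$.

By \eqref{eq:equivariant} the ideal $\fb=(\nu^*)^{-1}(I)$ is $\fl$-stable. Choose $d\ge1$ so large that the space $\fb_{\le d}$ of its elements of degree at most $d$ generates $\fb$ and contains the $\tau_k$. Let $\sigma=(\sigma_1,\dots,\sigma_{r+c})^{\mathsf T}$ be a basis of $\fb_{\le d}$ with $\sigma_{r+k}=\tau_k$. Then $\nu^*\sigma_1,\dots,\nu^*\sigma_r$ generate $I$, and
\[
\xi\sigma=m(\xi)\sigma
\]
with constant matrices $m(\xi)$. We write $\sigma'$ for the Jacobian matrix of $\sigma$ with respect to $u$.

Next we adjoin the fibre variables, namely a column $z$ of length $r$ and an $(r+c)\times r$ matrix $q$. In $P=\K[u,z,q]$ we consider the column
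\begin{equation}\label{eq:mu}
\mu=\sigma(u)-qz .
\end{equation}
For $\xi\in\fl$, $a\in\Mat_{r\times r}(\K)$ and $s\in\Mat_{(c+n)\times r}(\K)$ we define derivations of $P$ by
\begin{align*}
L_\xi u&=\xi u, & L_\xi z&=0, & L_\xi q&=m(\xi)q,\\
Y_a u&=0, & Y_a z&=az, & Y_a q&=-qa,\\
X_s u&=sz, & X_s z&=0, & X_s q&=\sigma'(u)s .
\end{align*}
Let $\fg\subseteq\Der(P)$ be the Lie algebra generated by all of them.

\begin{Lemma}\label{lem:finite}\leavevmode
\begin{enumerate}
\item The Lie algebra $\fg$ is finite-dimensional and acts locally finitely on $P$.
\item It preserves the ideal generated by the entries of $\mu$.
\item For every $D\in\fg$ there are $\xi\in\fl$ and constant matrices $s$, $a$ with $Du=\xi u+sz$ and $Dz=az$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P_1\subseteq P$ be spanned by the entries of $q$ and the polynomials in $(u,z)$ of degree at most $d$. The generators of $\fg$ act on $(u,z)$ by linear vector fields and map the entries of $q$ into $P_1$. So they preserve $P_1$, and then all of $\fg$ does. Since $P_1$ is finite-dimensional and generates $P$ as an algebra, i) follows. For ii) we compute
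\[
L_\xi\mu=m(\xi)\mu,\qquad Y_a\mu=qaz-qaz=0,\qquad X_s\mu=\sigma'sz-\sigma'sz=0 .
\]
Finally, the derivations of $\K[u,z]$ of the form described in iii) are closed under the bracket, and they include the restrictions of the generators.
\end{proof}

It remains to choose the slice. Define $j^*\colon P\to\K[x]$ by
\[
j^*u=\nu^*u,\qquad j^*z=(\nu^*\sigma_1,\dots,\nu^*\sigma_r)^{\mathsf T},\qquad
j^*q=q_0=\begin{pmatrix}1_r\\0\end{pmatrix}.
\]
For $q=q_0$ the entries of $\mu$ are $\sigma_1-z_1,\dots,\sigma_r-z_r,\tau_1,\dots,\tau_c$. Hence $\ker j^*$ is generated by the entries of $\mu$ and of $q-q_0$, and these have independent differentials along the image of $j$. We arrive at the main result of this section.

\begin{Theorem}\label{thm:basic}
Let $I\subseteq\K[x]$ be an ideal and let $\fl\subseteq\Der(\K[x]/I)$ be a finite-dimensional Lie algebra acting locally finitely on $\K[x]/I$.
\begin{enumerate}
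\item The module $E(j)$ is free, and it is a Lie algebroid over $\K[x]$ with $\varrho(E(j))=\cF(I,\fl)$.
\item With $R=P/(\mu)$, the triple $(R,\fg,j)$ is a model whose foliation is $\K\{x\}\,\cF(I,\fl)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:finite}~ii), $E(j)$ is the kernel of
\[
\theta\colon\K[x]\otimes\fg\longrightarrow\Mat_{(r+c)\times r}(\K[x]),\qquad \theta(b)=b(q).
\]
We extend the notation $Y_a$, $X_s$ to matrices $a$, $s$ over $\K[x]$ by linearity. Splitting the values of $\theta$ into an upper block of $r$ rows and a lower block of $c$ rows, we have
\begin{equation}\label{eq:theta}
\theta(Y_a)=\begin{pmatrix}-a\\0\end{pmatrix},\qquad
\theta(X_s)=\begin{pmatrix}*\\ (\nu^*\tau')\,s\end{pmatrix}.
\end{equation}
Let $\iota$ be the constant $(c+n)\times c$ matrix whose columns are the first $c$ coordinate vectors of the system $(u_1,\dots,u_c,y)$. Then $\tau'\iota=1_c$. Let $\fg_1\subseteq\fg$ be spanned by the $Y_a$ and the $X_{\iota t}$ with $a\in\Mat_{r\times r}(\K)$ and $t\in\Mat_{c\times r}(\K)$. By \eqref{eq:theta}, $\theta$ maps $\K[x]\otimes\fg_1$ isomorphically onto its target. Therefore $E(j)\cong\K[x]\otimes(\fg/\fg_1)$ is free, and Lemma~\ref{lem:slice} applies.

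We now determine the image of the anchor. For $b\in E(j)$ we have $\varrho(b)x_i=b(y_i)$. If $D\in\fg$ and $\xi$ are as in Lemma~\ref{lem:finite}~iii), then \eqref{eq:equivariant} and the fact that $j^*z$ has entries in $I$ give
\begin{equation}\label{eq:anchor}
j^*(Dy_i)\equiv\hat\xi x_i\pmod I .
\end{equation}
Hence $\varrho(E(j))\subseteq\cF(I,\fl)$.

For the converse, let first $\xi\in\fl$. There is $b_1\in\K[x]\otimes\fg_1$ with $L_\xi-b_1\in E(j)$. By \eqref{eq:anchor} the anchor of this element is congruent to $\hat\xi$ modulo $I\X$. So it suffices to realize the vector fields $(\nu^*\sigma_l)\partial_i$ for $l\le r$, which generate $I\X$. Let $s$ be the matrix whose $l$-th column is $\partial_i(\nu^*u)$ and whose other columns vanish. Differentiating $\nu^*\tau=0$ gives $(\nu^*\tau')s=0$. By \eqref{eq:theta} there is therefore a matrix $a$ with $b=X_s+Y_a\in E(j)$. Now $b(u)=s\,j^*z=(\nu^*\sigma_l)\,\partial_i(\nu^*u)$, which means $\varrho(b)=(\nu^*\sigma_l)\partial_i$. This proves i).

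For ii), note that $W=\{\mu=0\}$ is smooth along the image of $j$, and that this image is cut out in $W$ by the coordinates $q-q_0$. The surjectivity of $\theta$ is thus the transversality required in Definition~\ref{def:model}. Local finiteness passes from $P$ to $R$.
\end{proof}

Taking $\fl=0$ proves Theorem~\ref{thm:main}~ii). If $I$ has finite colength, then local finiteness is automatic, and we obtain Theorem~\ref{thm:main}~iii):

\begin{Corollary}\label{cor:jets}
Let $\cF$ be a smooth or analytic singular foliation vanishing at $p$, and let $N\ge1$. Then the foliation generated by $\cF$ and the vector fields with coefficients in $I_p^N$ is induced by a Lie algebroid near $p$. In the analytic case it is the foliation of a model.
\end{Corollary}

\begin{proof}
Choose coordinates centred at $p$. Since $\cF$ vanishes at $0$, it acts on the algebra $\K[x]/\fm^N$ of jets of functions. Let $\fl$ be its image in $\Der(\K[x]/\fm^N)$. By Taylor's formula, the foliation in question is generated near $0$ by $\cF(\fm^N,\fl)$.
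\end{proof}

\begin{Example}\label{ex:ideal}
For $\fl=0$ the first step can be omitted. Take $u=x$ and $c=0$, and let $\sigma_1,\dots,\sigma_r$ be any generators of $I$, of degree at most $d$. Put $\mathsf D_s=\sum_i(sz)_i\,\partial_i$. The curvature of the lifts $X_s$ annihilates $x$ and $z$, and it translates $q$ by
\[
[X_s,X_{\tilde s}]\,q=(\mathsf D_s\sigma')\tilde s-(\mathsf D_{\tilde s}\sigma')s .
\]
This matrix lies in the finite-dimensional space $\mathfrak t$ of all $\beta\in\Mat_{r\times r}(\K[x,z])$ of degree less than $d$ with $\beta z=0$. The $Y_a$, the $X_s$ and the translations by elements of $\mathfrak t$ span a Lie algebra. Using it in place of $\fg$, we get a Lie algebroid structure on the trivial bundle with fibre $\Mat_{n\times r}(\K)\oplus\mathfrak t$, whose anchor sends $(s,\beta)$ to the vector field $s\,\sigma(x)$.
\end{Example}

\begin{Remark}
In Example~\ref{ex:ideal} the time-one flow of $X_s$ is
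\[
x\mapsto x+sz,\qquad q\mapsto q+\frac{\exp(\mathsf D_s)-\mathrm{id}}{\mathsf D_s}\,(\sigma's).
\]
The same operator series, with the symmetrized covariant derivative in place of $\mathsf D_s$, gives the fibrewise automorphisms in \cite[Theorem~5.1]{NW}. Here it terminates because $\mathsf D_s$ preserves the total degree in $(x,z)$ and lowers the degree in $x$. This is the point where we need polynomial data.
\end{Remark}

For Section~\ref{sec:isolated} we record that invariant data modulo $I$ extend to the model.

\begin{Proposition}\label{prop:extend}
In the situation of Theorem~\ref{thm:basic}, let $\fa\subseteq\K[x]$ be an ideal which contains $I$ and is preserved by all $\hat\xi$. Then there is a $\fg$-stable ideal $\fc\subseteq R$ with $j^*\fc=\fa$ and with the following property. For every $f\in\K[x]$ such that $\hat\xi f\in\fa$ for all $\xi\in\fl$, there is $\Phi\in R$ with $j^*\Phi=f$ and $\fg\Phi\subseteq\fc$. If $f\in\fa$, then $\Phi\in\fc$.
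\end{Proposition}

\begin{proof}
Let $\fc$ be generated by $(\nu^*)^{-1}(\fa)$ and the entries of $z$, and put $\Phi=f(y)$. For $D\in\fg$ and $h\in\K[u]$, Lemma~\ref{lem:finite}~iii) gives $Dh\equiv\xi h$ modulo $(z)$, and it shows that $D$ preserves $(z)$. All assertions now follow from \eqref{eq:equivariant} and $I\subseteq\fa$.
\end{proof}

\section{The case of surfaces}
\label{sec:surfaces}

In dimension two, a singular foliation has finite colength in a projective one. This allows us to write it as the intersection of a projective foliation with one of those treated above.

\begin{Theorem}\label{thm:surfaces}
Let $\cO$ be $\K[x_1,x_2]$ or $\K\{x_1,x_2\}$. Every singular foliation over $\cO$ is induced by a Lie algebroid over $\cO$.
\end{Theorem}

\begin{proof}
Let $\cF\subseteq\X$ be a singular foliation. Define $\cF\subseteq\cG\subseteq\X$ by requiring that $\cG/\cF$ be the largest submodule of $\X/\cF$ of finite length. Then $\X/\cG$ has no non-zero submodule of finite length. The annihilator $J$ of $\cG/\cF$ is an ideal of finite colength, possibly $\cO$ itself.

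For $X,Y\in\cG$ and $f,g\in J$ we have
\[
fg\,[X,Y]=[fX,gY]-f(Xg)Y+g(Yf)X\in\cF .
\]
Since $J^2$ has finite colength, it follows that $[X,Y]\in\cG$. Thus $\cG$ is a singular foliation. For $X\in\cF$, $f\in J$ and $Y\in\cG$ we then get
\[
(Xf)Y=[X,fY]-f[X,Y]\in\cF ,
\]
so $\cF$ preserves $J$ and all its powers.

By the Artin--Rees lemma there is $N\ge1$ with $\cG\cap J^N\X\subseteq J\cG\subseteq\cF$. The module $\cF'=\cF+J^N\X$ therefore satisfies
\begin{equation}\label{eq:intersection}
\cF'\cap\cG=\cF .
\end{equation}
Put $I=J^N\cap\K[x]$. As $J^N$ has finite colength, we have $I\cO=J^N$ and $\K[x]/I=\cO/J^N$. Let $\fl$ be the image of $\cF$ in the derivations of this finite-dimensional algebra. Then $\cF'=\cO\,\cF(I,\fl)$, and Theorem~\ref{thm:basic} provides a Lie algebroid $E'$ over $\cO$ with $\varrho(E')=\cF'$. We set
\[
E=\{a\in E'\mid\varrho(a)\in\cG\}.
\]
This submodule is closed under the bracket, and $\varrho(E)=\cF$ by \eqref{eq:intersection}.

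It remains to show that $E$ is projective. The quotient $E'/E$ embeds in $\X/\cG$, so it has no non-zero submodule of finite length. Its localization at any maximal ideal is therefore zero or has depth at least one. The local rings of $\cO$ at maximal ideals are regular of dimension two, and the Auslander--Buchsbaum formula shows that $E'/E$ has projective dimension at most one. Since $E'$ is projective, so is $E$.
\end{proof}

\begin{Corollary}\label{cor:codimtwo}
An analytic singular foliation is induced by a Lie algebroid near every point whose leaf has codimension at most two. The same holds for a smooth singular foliation which has real analytic generators in some chart around the point.
\end{Corollary}

\begin{proof}
By the splitting theorem it suffices to treat the transverse foliation, which depends on at most two variables. In two variables we apply Theorem~\ref{thm:surfaces}. In at most one variable every submodule of $\X$ is free, and hence is itself a Lie algebroid. The smooth case follows as explained in Section~\ref{sec:prelim}.
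\end{proof}

This completes the proof of Theorem~\ref{thm:main}~i).

\section{First integrals and invariant subvarieties}
\label{sec:integrals}

From now on $\cO=\K\{x\}$. Let $\varphi\in\cO^k$ be a column of functions, and let $\fk$ be either $0$ or $\gl_k(\K)$. We consider the singular foliation
\[
\cF_{\varphi,\fk}=\{X\in\X\mid X\varphi\in\cO\,\fk\varphi\}.
\]
For $\fk=0$ it consists of the vector fields annihilating $\varphi$. For $\fk=\gl_k(\K)$ we have $\cO\,\fk\varphi=(\varphi)\cO^k$, and it consists of the vector fields preserving the ideal $(\varphi)$.

We want to intersect the foliation of a model with $\cF_{\varphi,\fk}$. Simply taking the preimage in the Lie algebroid, as we did for surfaces, need not give a projective module in higher dimension. Instead we adjoin fibre variables once more. The curvature will take values in a module of relations, which is controlled by the next lemma.

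\begin{Lemma}\label{lem:syzygy}
Let $(R,\fg,j)$ be a model, and let the entries of the column $\gamma\in R^p$ be a basis of a $\fg$-stable subspace. Then the $\cO$-module of rows $\beta\in\cO^p$ with $\beta\,j^*\gamma=0$ is generated by the pull-backs of the rows $\tilde\beta\in R^p$ with $\tilde\beta\gamma=0$.
\end{Lemma}

\begin{proof}
Write $\xi\gamma=m(\xi)\gamma$ with constant matrices $m(\xi)$. Choose $\xi_1,\dots,\xi_e\in\fg$ whose values at $j(0)$ form a basis of a complement to the image of $\mathrm dj$. Their flows define a local analytic isomorphism
\[
\Psi(t,x)=\mathrm{Fl}^{\xi_1}_{t_1}\circ\dots\circ\mathrm{Fl}^{\xi_e}_{t_e}(j(x))
\]
onto a neighbourhood of $j(0)$ in $W$. We have
\[
\Psi^*\gamma=g(t)\,j^*\gamma,\qquad g(t)=e^{t_1m(\xi_1)}\cdots e^{t_em(\xi_e)} .
\]
If $\beta\,j^*\gamma=0$, then $\beta(x)g(t)^{-1}$ is an analytic relation among the entries of $\gamma$ on $W$, and it restricts to $\beta$ at $t=0$. The analytic local ring of $W$ is flat over $R$. Hence this relation is an analytic linear combination of relations over $R$.
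\end{proof}

\begin{Proposition}\label{prop:cut}
Let $(R,\fg,j)$ be a model with foliation $\cF'$, let $\fc\subseteq R$ be a $\fg$-stable ideal, and put $\fa=\cO\,j^*\fc$. Suppose that:
\begin{enumerate}
\item there is $\Phi\in R^k$ with $\varphi-j^*\Phi\in\fa\cO^k$, $\fg\Phi\subseteq\fc R^k$ and $\fk\Phi\subseteq\fc R^k$;
\item $\cF'\varphi+\cO\,\fk\varphi=\fa\cO^k$.
\end{enumerate}
Then $\cF'\cap\cF_{\varphi,\fk}$ is induced by a Lie algebroid.
\end{Proposition}

\begin{proof}
Since $R$ is Noetherian and the action is locally finite, $\fc$ is generated by a finite-dimensional $\fg$-stable subspace. Let $\gamma\in R^p$ be a basis of it, and write $\xi\gamma=m(\xi)\gamma$. We adjoin a $k\times p$ matrix $B$ of new variables and put
\[
T=\Phi+B\gamma\in R[B]^k .
\]
To a triple $(\xi,\kappa,\beta)\in\fg\times\fk\times\Mat_{k\times p}(R)$ we attach the derivation $D$ of $R[B]$ with
\[
D|_R=\xi,\qquad DB=\kappa B-B\,m(\xi)+\beta .
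\]
A direct computation shows that this defines an action of the semidirect product
\[
\mathfrak L=(\fg\oplus\fk^{\mathrm{op}})\ltimes\Mat_{k\times p}(R),
\]
where the last factor is abelian and $(\xi,\kappa)$ acts on it by $\beta\mapsto\xi\beta-\kappa\beta+\beta\,m(\xi)$. If $R_0\subseteq R$ is a finite-dimensional $\fg$-stable subspace, then $(\fg\oplus\fk^{\mathrm{op}})\ltimes\Mat_{k\times p}(R_0)$ is a subalgebra. By local finiteness, every finite subset of $\mathfrak L$ therefore generates a finite-dimensional Lie algebra.

We have
\[
DT=\kappa T+(\xi\Phi-\kappa\Phi+\beta\gamma).
\]
The triples with $DT=\kappa T$ form a subalgebra $\mathfrak L_0$. By assumption i) it projects onto $\fg\oplus\fk^{\mathrm{op}}$. The kernel of this projection is the finitely generated $R$-module of all $\beta$ with $\beta\gamma=0$. Let $\fg'\subseteq\mathfrak L_0$ be the Lie algebra generated by lifts of a basis of $\fg\oplus\fk^{\mathrm{op}}$ and by finitely many module generators of the kernel. It is finite-dimensional.

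Again by i), there is $b\in\Mat_{k\times p}(\cO)$ with $\varphi=j^*\Phi+b\,j^*\gamma$. Let $j'=(j,b)$ be the embedding into $W\times\Mat_{k\times p}(\K)$ given by $B=b$, so that $j'^*T=\varphi$. We shall show that $E(j')\subseteq\cO\otimes\fg'$ is the required Lie algebroid.

Let $\tilde E\subseteq\cO\otimes\fg'$ be the preimage of $E(j)\subseteq\cO\otimes\fg$. It is a free module, and it maps onto $E(j)\oplus(\cO\otimes\fk)$. For $a\in\tilde E$ let $X_a\in\cF'$ be the anchor of its first component, let $\kappa_a\in\cO\otimes\fk$ be its second component, and put
\[
\varepsilon(a)=a(B)-X_ab\in\Mat_{k\times p}(\cO).
\]
Then $E(j')=\ker\varepsilon$, and the anchor of $a\in E(j')$ is $X_a$. Subtracting the two identities
\begin{align*}
\kappa_a\varphi=a(T)&=X_aj^*\Phi+a(B)\,j^*\gamma+b\,X_aj^*\gamma,\\
X_a\varphi&=X_aj^*\Phi+(X_ab)\,j^*\gamma+b\,X_aj^*\gamma,
\end{align*}
we obtain
\begin{equation}\label{eq:error}
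\varepsilon(a)\,j^*\gamma=\kappa_a\varphi-X_a\varphi .
\end{equation}
Moreover, Lemma~\ref{lem:syzygy} and the choice of $\fg'$ imply:
\begin{itemize}
\item[$(*)$] every $\beta\in\Mat_{k\times p}(\cO)$ with $\beta\,j^*\gamma=0$ equals $\varepsilon(a)$ for some $a\in\tilde E$ with $X_a=0$.
\end{itemize}

By \eqref{eq:error} and assumption ii) we have $\varepsilon(\tilde E)\,j^*\gamma=\fa\cO^k=\Mat_{k\times p}(\cO)\,j^*\gamma$. Together with $(*)$ this shows that $\varepsilon$ is surjective. Hence $E(j')$ is free, and it is a Lie algebroid by Lemma~\ref{lem:slice}.

By \eqref{eq:error} its anchor takes values in $\cF'\cap\cF_{\varphi,\fk}$. Conversely, let $X\in\cF'$ satisfy $X\varphi=\kappa\varphi$ with $\kappa\in\cO\otimes\fk$. Choose $a\in\tilde E$ with $X_a=X$ and $\kappa_a=\kappa$. Then $\varepsilon(a)\,j^*\gamma=0$. By $(*)$ we can correct $a$ to an element of $E(j')$ without changing $X_a$.
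\end{proof}

\section{Isolated singularities}
\label{sec:isolated}

At an isolated singularity, the hypotheses of Proposition~\ref{prop:cut} can be met by a foliation $\cF'$ of finite colength in $\X$. We keep the notation of the previous section.

\begin{Theorem}\label{thm:isolated}
Assume that $M=\X\varphi+\cO\,\fk\varphi$ has finite colength in $\cO^k$. Let $\cF\subseteq\fm\X$ be a singular foliation which is contained in $\cF_{\varphi,\fk}$ with finite colength. Then $\cF$ is induced by a Lie algebroid.
\end{Theorem}

\begin{proof}
By the Artin--Rees lemma there is $l\ge1$ with
\begin{equation}\label{eq:deep}
\fm^l\X\cap\cF_{\varphi,\fk}\subseteq\cF .
\end{equation}
Choose $N\ge l$ with $\fm^N\cO^k\subseteq\fm^lM$. Put $\fa=\fm^N$ if $\fk=0$, and $\fa=\fm^N+(\varphi)$ otherwise. In both cases $\fa\cO^k=\fm^N\cO^k+\cO\,\fk\varphi$. We define
\[
\cF'=\{X\in\cF+\fm^l\X\mid X\varphi\in\fa\cO^k\}.
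\]
The elements of $\cF'$ vanish at the origin, so they preserve $\fm^N$ and hence $\fa$. Since $\cF+\fm^l\X$ is closed under the bracket, it follows that $\cF'$ is a singular foliation. It contains $\cF$ and $\fm^N\X$, and \eqref{eq:deep} gives
\[
\cF'\cap\cF_{\varphi,\fk}=\cF .
\]

Let $\fl$ be the image of $\cF'$ in $\Der(\K[x]/\fm^N)$. Theorem~\ref{thm:basic} with $I=\fm^N$ yields a model $(R,\fg,j)$ with foliation $\cF'$. We check the two assumptions of Proposition~\ref{prop:cut}.

Let $f\in\K[x]^k$ be the Taylor polynomial of $\varphi$ with $\varphi-f\in\fm^N\cO^k$. Then $\cF'f\subseteq\fa\cO^k$, and for $\fk\ne0$ the entries of $f$ lie in $\fa$. We apply Proposition~\ref{prop:extend} to the ideal $\fa\cap\K[x]$, which generates $\fa$, and to the entries of $f$. This gives $\fc$ and $\Phi$ as required in assumption i).

In assumption ii) the inclusion $\cF'\varphi+\cO\,\fk\varphi\subseteq\fa\cO^k$ holds by definition. Conversely, any $v\in\fm^N\cO^k$ can be written as $v=X\varphi+\kappa\varphi$ with $X\in\fm^l\X$ and $\kappa\in\cO\otimes\fk$. Then $X\varphi=v-\kappa\varphi\in\fa\cO^k$, so $X\in\cF'$. This proves ii), and Proposition~\ref{prop:cut} finishes the proof.
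\end{proof}

We can now prove the last two parts of Theorem~\ref{thm:main}.

\begin{Corollary}\label{cor:icis}
Let $\K=\mathbb{C}$. The following singular foliations are induced by Lie algebroids near the origin:
\begin{enumerate}
\item the vector fields annihilating a function $\varphi$ with an isolated critical point at $0$;
\item the vector fields preserving the ideal $(\varphi_1,\dots,\varphi_k)$ of a complete intersection with an isolated singular point at $0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We take $\fk=0$ in the first case and $\fk=\gl_k(\mathbb C)$ in the second. The module $\cO^k/M$ is supported on the critical set and on the singular set, respectively. That set is $\{0\}$, so $M$ has finite colength. The flows of the vector fields in $\cF_{\varphi,\fk}$ preserve this set, so these vector fields vanish at $0$. Theorem~\ref{thm:isolated} applies with $\cF=\cF_{\varphi,\fk}$.
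\end{proof}

\begin{Example}
The vector fields on $\mathbb C^4$ annihilating $x_1^3+x_2^3+x_3^3+x_4^3$ are induced by a Lie algebroid near the origin. By \cite{LLS} its rank is necessarily larger than six, the minimal number of generators of the foliation.
\end{Example}

For the final statement we use Malgrange's Frobenius theorem \cite{Ma}. It says that if $\omega$ is a germ of a holomorphic one-form with $\omega\wedge\mathrm d\omega=0$ whose zero set has codimension at least three, then $\omega=g\,\mathrm d\varphi$ for holomorphic germs $g$, $\varphi$ with $g(0)\neq0$. A foliation is called \emph{regular} on an open set if it is the sheaf of sections of a subbundle of the tangent bundle there.

\begin{Corollary}\label{cor:codimone}
Let $\cF$ be a holomorphic singular foliation which is regular of codimension zero or one on a punctured neighbourhood of $p$. Then $\cF$ is induced by a Lie algebroid near $p$.
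\end{Corollary}

\begin{proof}
We take $p=0\in\mathbb C^n$. By Corollary~\ref{cor:codimtwo} we may assume $n\ge3$. If $\cF$ does not vanish at $0$, the splitting theorem shows that it is regular at $0$ as well, and there is nothing to prove. So let $\cF\subseteq\fm\X$.

In codimension zero, $\X/\cF$ is supported at the origin. Hence $\fm^N\X\subseteq\cF$ for some $N$, and Corollary~\ref{cor:jets} applies.

In codimension one, the one-forms annihilating $\cF$ form a reflexive module of rank one over the factorial ring $\cO$. This module is therefore generated by a single form $\omega$. Away from the origin, $\cF$ is an involutive subbundle of corank one. There $\omega$ has no zeros and $\cF=\ker\omega$, and consequently $\omega\wedge\mathrm d\omega=0$. By Malgrange's theorem $\omega=g\,\mathrm d\varphi$ with a unit $g$. Both $\cO/\X\varphi$ and $\cF_{\varphi,0}/\cF$ are supported at the origin, so they have finite length. The claim follows from Theorem~\ref{thm:isolated}.
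\end{proof}

\begin{Remark}
In Theorems~\ref{thm:basic} and~\ref{thm:isolated} the foliation is obtained as the one induced on a slice by the action of a finite-dimensional Lie algebra on a larger space. The ranks produced in this way grow with the degrees of the data, and we have not tried to minimize them.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS}
Androulidakis I., Skandalis G., The holonomy groupoid of a singular foliation, \emph{J. Reine Angew. Math.} \textbf{626} (2009), 1--37.

\bibitem{AZ}
Androulidakis I., Zambon M., Smoothness of holonomy covers for singular foliations and essential isotropy, \emph{Math. Z.} \textbf{275} (2013), 921--951, arXiv:1111.1327.

\bibitem{BLR}
Bosch S., L\"utkebohmert W., Raynaud M., N\'eron models, Springer, Berlin, 1990.

\bibitem{DHKQ}
Davis A., Hung C.-Y., Ko S., Qi K., Finite-rank Lie algebroids for singular foliations of prescribed vanishing order, arXiv:2608.07351.

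\bibitem{Fe}
Fedosov B.V., A simple geometrical construction of deformation quantization, \emph{J. Differential Geom.} \textbf{40} (1994), 213--238.

\bibitem{HM}
Higgins P.J., Mackenzie K., Algebraic constructions in the category of Lie algebroids, \emph{J. Algebra} \textbf{129} (1990), 194--230.

\bibitem{LLS}
Laurent-Gengoux C., Lavau S., Strobl T., The universal Lie $\infty$-algebroid of a singular foliation, \emph{Doc. Math.} \textbf{25} (2020), 1571--1652, arXiv:1806.00475.

\bibitem{LL}
Laurent-Gengoux C., Louis R., Lie--Rinehart algebras $\simeq$ acyclic Lie $\infty$-algebroids, \emph{J. Algebra} \textbf{594} (2022), 1--53, arXiv:2106.13458.

\bibitem{LLR}
Laurent-Gengo
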